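\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\RP}{\mathcal{RP}}
\renewcommand{\S}{\mathcal S}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gR}{\mathrel{\mathscr R}}
\newcommand{\gL}{\mathrel{\mathscr L}}
\newcommand{\gH}{\mathrel{\mathscr H}}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\lam}{\lambda}\newcommand{\si}{\sigma}\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\pres}[2]{\langle #1:#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Minimal presentations for rook partition monoids\\ and all of their ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
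We show that for $n\geq4$ the rook partition monoid $\RP_n$ needs exactly $14$ defining relations beyond those of the symmetric group. We also give presentations for all of its proper ideals, on idempotent generating sets of minimum size. For the ideal of elements of rank at most $r$, the number of relations is the least possible when $r\leq4$, and is always within three of the least possible. The deficiency of this ideal is determined exactly in terms of that of the symmetric group $\S_r$.

\emph{Keywords}: Rook partition monoid, Singular ideal, Ideals, Presentations, Deficiency.

MSC: 20M05; 20M20.
\end{abstract}

\section{Introduction}

The \emph{rook partition algebras} lie between consecutive partition algebras, and are the half-integer steps in the tower studied by Halverson and Ram \cite{HR}. Grood \cite{Grood} described them by diagrams, which form the \emph{rook partition monoid} $\RP_n$. The group of units of $\RP_n$ is the symmetric group $\S_n$, and its proper ideals form a chain $I_0\subset\cdots\subset I_{n-1}=\RP_n\setminus\S_n$, where $I_r$ consists of the elements of rank at most $r$.

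Building on his work on partition monoids \cite{E1,E2}, East \cite{East} found presentations for $\RP_n\setminus\S_n$ and $\RP_n$ with the least possible numbers of generators. The first has about $9n^4/8$ relations. The second has $26$ relations beyond those of $\S_n$, and the optimality of this number was left open \cite[Remark 4.13]{East}. The remaining ideals were proposed for study in \cite[Remark 3.16]{East}.

More is known for transformation monoids. Aird, Mitchell and Whyte \cite{AMW} proved that, for large $n$, the symmetric inverse, full transformation and partial transformation monoids need exactly $3$, $4$ and $8$ relations beyond those of $\S_n$. Ru\v skuc and Yayi \cite{RY} determined how low the ranks of defining relations must go for the ideals of these monoids. Presentations with few relations for rectangular bands (such as $I_0$) and other finite simple semigroups were studied by Ay\i k, Campbell, O'Connor and Ru\v skuc \cite{ACOR1,ACOR2}.

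In this article we extend East's presentation of the singular ideal to every proper ideal, and minimise the number of relations. Let $N$ and $F$ be the numbers of projections and of idempotents of rank $r$, and put
\begin{equation}\label{eq:M}
M=\tfrac12(N^2+F)-N+1.
\end{equation}
Let $d_r$ be the least excess of relators over generators in a finite group presentation of $\S_r$. We prove (Theorem \ref{thm:ideals}) that
\[
\min\big\{|R|-|X| : \pres XR \text{ is a finite presentation of } I_r\big\}=M-N+d_r
\qquad(0\leq r<n).
\]
The least number of relations is $M$ for $r\leq3$ and $M+1$ for $r=4$. For $r\geq5$ it lies between $M+1$ and $M+4$. This gap comes only from presentations of $\S_r$, for which we quote \cite{GKKL}; we do not determine $d_r$. For the singular ideal, $M=(n^4+6n^3+15n^2-6n+8)/8$. For $\RP_n$ itself, with $n\geq4$, we reduce the $26$ relations to $14$, and prove that $14$ are needed over every generating set (Theorem \ref{thm:monoid}).

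Section \ref{sec:prelim} contains background material, including the two theorems of East on which our upper bounds rest. Section \ref{sec:ideals} treats the proper ideals, and Section \ref{sec:monoid} the monoid.

\section{Preliminaries}\label{sec:prelim}

\subsection{The rook partition monoid}

Write $[n]=\{1,\ldots,n\}$. We regard $\RP_n$ as the monoid of set partitions of $\{0,\ldots,n\}\cup\{0',\ldots,n'\}$ in which $0$ and $0'$ share a block, multiplied by stacking diagrams. The other points of this block are the \emph{rook dots}. Any other block meeting both rows is a \emph{transversal}, and $\rank(\al)$ is the number of transversals of $\al$. The $\mathscr J$-classes are the sets of elements of equal rank.

Interchanging the rows gives an anti-involution $\al\mapsto\al^*$ with $\al\al^*\al=\al$. A \emph{projection} is an element $p=p^2=p^*$; a product of two projections is idempotent. The \emph{left projection} $\al\al^*$ and \emph{right projection} $\al^*\al$ are the unique projections in the $\mathscr R$- and $\mathscr L$-class of $\al$. We use freely that $\rank(\al\be)=\rank(\al^*\al\be\be^*)$, and that $\rank(\al\be)=\rank(\al)$ implies $\al\be\gR\al$, together with the dual fact. See \cite{EG,Howie} for this background.

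A projection amounts to a partition of $\{0,\ldots,n\}$ into \emph{classes}. The class of $0$ is the \emph{rook class}. Each other class $A$ is either \emph{marked}, giving a transversal $A\cup A'$, or \emph{unmarked}, giving two blocks $A,A'$. Write $p\vee q$ for the join of the partitions underlying $p$ and $q$. Then $\rank(pq)$ is the number of classes of $p\vee q$ that avoid $0$ and contain a marked class of each of $p$ and $q$. Projections $p,q$ of rank $r$ are \emph{friends} if $\rank(pq)=r$. In this case $pqp=p$. The map $(p,q)\mapsto pq$ is a bijection from ordered pairs of friends (with $p=q$ allowed) to idempotents.

The projections of rank $n-1$ are $e_i$ ($i\in[n]$), with unmarked class $\{i\}$, and $t_{ij}=t_{ji}$ ($0\leq i<j\leq n$), with class $\{i,j\}$. We put $o_i=t_{0i}$ and $e_A=\prod_{i\in A}e_i$. The pairs of distinct friends of rank $n-1$ are the pairs $\{e_i,t_{ij}\}$, and all other pairs commute. We call a set $\{t_{ij},t_{ik},t_{jk}\}$ with $0\leq i<j<k\leq n$ a \emph{triangle}.

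For projections, write $\theta\leq w$ if $\theta=w\theta$. If also $\rank(w)=\rank(\theta)+1$, then $w$ \emph{covers} $\theta$. If $w$ has rank $m$, numbering its marked classes identifies the \emph{corner} $w\RP_nw$ with $\RP_m$, preserving ranks and the involution. So the projections covered by $w$ arise by unmarking a marked class, or by merging it with another marked class or with the rook class.

\begin{lemma}\label{lem:proj}
Let $p,q$ be projections of rank $r<n$.
\begin{itemize}
\item[(i)] If $\theta\leq w$, there are projections of every intermediate rank between $\theta$ and $w$.
\item[(ii)] If $p\neq q$, they have at most one common cover.
\item[(iii)] If $\theta\leq p,q$, then $p$ and $q$ are joined by a sequence of rank $r$ projections above $\theta$ in which consecutive terms have a common cover.
\item[(iv)] $\rank(pq)\geq2r-n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every projection other than $1$ lies below some $e_i$ or $t_{ij}$. Apply this repeatedly in corners.

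(ii) A cover of $p$ is obtained by marking an unmarked class, or by splitting a marked class or the rook class in two. Two different splittings of a class have that class as their join. Hence distinct covers $w,w'$ satisfy $ww'=p$, and $q\leq w,w'$ forces $q=p$.

(iii) We use induction on $n-r$, the case $n-r=1$ being trivial. Choose $u\geq p$ and $v\geq q$ of rank $n-1$. If $u=v$, work in its corner. Otherwise $u,v$ commute, since $e_i$ and $t_{ij}$ have no common lower bound. Choose $p'$ of rank $r$ with $\theta\leq p'\leq uv$, and apply the induction hypothesis in the corners of $u$ and $v$.

(iv) If a class $C$ of $p\vee q$ has $m$ points, then by connectedness $p$ and $q$ together have at most $m+1$ classes in $C$. If $0\in C$, two of these are rook classes. If $0\notin C$ and $C$ does not contribute to $\rank(pq)$, one of them is unmarked. Counting marked classes over all $C$ gives $2r\leq n+\rank(pq)$.
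\end{proof}

\subsection{Semigroups and presentations}

All presentations are finite. We use semigroup presentations for $I_r$ and monoid presentations for $\RP_n$. The element represented by a word $u$ is denoted $\bar u$, and the rank and projections of a word or relation are those of this element.

Part (i) of the next lemma is due to Campbell, Mitchell and Ru\v skuc \cite{CMR}, and part (ii) is an easier variant.

\begin{lemma}\label{lem:CMR}
Suppose a finite group $G$ has a group presentation with $j$ generators and $j+d$ relators (so that $d\geq0$). Then $G$ has
\begin{itemize}
\item[(i)] a semigroup presentation $\pres XQ$ with $|Q|-|X|=d$;
\item[(ii)] a monoid presentation with $j+1$ generators and $j+1+d$ relations.
\end{itemize}
\end{lemma}

\begin{proof}
For (ii), call the generators $a_1,\ldots,a_j$. Add a generator $z$ and the relation $za_1\cdots a_j=1$, and use it to rewrite the relators without inverses. For $i\leq j$, multiply the $i$th relator on the left by $a_i\cdots a_jza_1\cdots a_{i-1}$. This still presents $G$ as a group. In the monoid it defines, every generator has a right inverse, so that monoid is a group.
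\end{proof}

Consider a presentation either of $I_r$, or of $\RP_n$ with $r=n-1$. A word with no letter of rank less than $r$ has the form $g_0y_1g_1\cdots y_lg_l$, where the $y_i$ are letters of rank $r$ and the $g_i$ are words for units (empty in the case of $I_r$). Its $i$th \emph{junction} is the pair consisting of the right projection of $y_i$ and the left projection of $g_iy_{i+1}$. In the case of $\RP_n$, we take this pair up to simultaneous conjugation by $\S_n$. A junction is a \emph{drop} if its entries are not friends. For $l\geq1$, the word has rank $r$ if and only if it has no drops. If its only drop is $(p,q)$, then its rank is $\rank(pq)$. The next argument is close to one in \cite[Section 4]{RY}.

\begin{lemma}\label{lem:drop}
Suppose $p,q$ are rank $r$ projections that are not friends. Then some defining relation has a side with no letter of rank less than $r$ and with exactly one drop, namely $(p,q)$.
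\end{lemma}

\begin{proof}
Take words $u,v$ for $p,q$. The words $uv$ and $uvuv$ represent the same element, but have one and three drops respectively. The junctions at the ends of a rank $r$ subword are unaffected when it is replaced by another word for the same element. So applying a relation of rank at least $r$ preserves the sequence of drops, and introduces no letter of lower rank. A derivation from $uv$ to $uvuv$ must therefore use a relation of rank less than $r$. At the first such step, the subword being replaced contains the single drop.
\end{proof}

\subsection{Presentations for $\RP_n\setminus\S_n$ and $\RP_n$}

We need \cite[Theorem 3.14]{East} in the following form. Each of its relations (R1--R17) is of one of the three kinds listed.

\begin{thm}[East]\label{thm:East1}
The semigroup $\RP_n\setminus\S_n$ is generated by its projections of rank $n-1$, and is defined by:
\begin{itemize}
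\item[(i)] all valid relations of rank $n-1$;
\item[(ii)] $pq=qp$ whenever $p,q$ are not friends;
\item[(iii)] for each triangle, the equality of all products of two distinct members.
\end{itemize}
\end{thm}

For the next result, which is \cite[Theorem 4.11]{East}, put $e=e_1$, $o=o_1$, $t=t_{12}$, $s_i=(i,i+1)$ and $s=s_1$. Write $x^g=g^{-1}xg$, and let $x\leftrightarrow y$ abbreviate $xy=yx$. A permutation in a relation stands for a word representing it.

\begin{thm}[East]\label{thm:East2}
For $n\geq4$, a presentation of $\RP_n$ is obtained from a monoid presentation of $\S_n$ by adding the generators $e,o,t$ and the relations
\begin{gather}
e^2=e=ete=eoe,\qquad o^2=o=oeo,\qquad t^2=t=tet=ts=st,\tag{E1}\\
e\leftrightarrow s_i\ \text{ and }\ o\leftrightarrow s_i\quad(i\geq2),\qquad t\leftrightarrow s_i\quad(i\geq3),\tag{E2}\\
sese=eses=ese,\qquad osos=soso=oso=ot=to,\tag{E3}\\
e\leftrightarrow o^s,\quad t\leftrightarrow e^{s_1s_2},\quad t\leftrightarrow o^{s_1s_2},\quad t\leftrightarrow t^{s_2},\quad t\leftrightarrow t^{s_2s_1s_3s_2}.\tag{E4}
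\end{gather}
\end{thm}

\section{The proper ideals of $\RP_n$}\label{sec:ideals}

Fix $0\leq r<n$, and let $P$ be the set of rank $r$ projections. In terms of Stirling numbers, $N=|P|=\sum_j\binom jr S(n+1,j+1)$. There are $F$ ordered pairs of friends in $P$. Our presentation of $I_r$ consists of relations of rank $r$, together with one relation for each of the $(N^2-F)/2$ unordered pairs of non-friends.

Put $f=e_{r+1}\cdots e_n$, and identify its corner with $\RP_r$. A \emph{frame} of $p\in P$ is an element $\lam$ with $\lam\lam^*=p$ and $\lam^*\lam=f$. Frames of $p$ correspond to numberings of its marked classes by $[r]$. Let $\Gamma$ be the graph on $P$ in which distinct friends are adjacent.

\begin{lemma}\label{lem:gen}
The graph $\Gamma$ is connected, its cycle rank $h=\frac12(F-N)-N+1$ is at least $\binom r2$, and $P$ generates $I_r$.
\end{lemma}

\begin{proof}
Each $p\in P$ is a friend of $e_{[n]\setminus C}$, where $C$ is a set of representatives of its marked classes. If $e_{A\cup\{i\}}$ and $e_{A\cup\{j\}}$ are distinct members of $P$, they have the common friend $e_At_{ij}$. So $\Gamma$ is connected. In a corner of rank $r+1$, the $e_i$ and $t_{ij}$ with $i,j\geq1$ form a subdivided complete graph on $r+1$ vertices, whence $h\geq\binom r2$.

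Theorem \ref{thm:East1}, applied in the corner of a cover of $f$, gives $\RP_r\subseteq\langle P\rangle$. The product along a path from $p$ to $f$ is a frame of $p$. By Lemma \ref{lem:proj}(i), each $\ga\in I_r$ satisfies $\ga=p\ga q$ for some $p,q\in P$. With such frames $\lam,\mu$ of $p,q$ we get $\ga=\lam(\lam^*\ga\mu)\mu^*\in\langle P\rangle$.
\end{proof}

\subsection{Relations of rank $r$}

Let $X\supseteq P$ be an alphabet of rank $r$ letters. Call a set of valid rank $r$ relations over $X$ \emph{complete} if it implies all valid relations of rank $r$.

\begin{prop}\label{prop:top}
\begin{itemize}
\item[(i)] If $\S_r$ has a monoid presentation with $j\leq h$ generators and $j+d$ relations, then there is a complete set of $F-N+1+d$ relations over $P$.
\item[(ii)] For some $X\supseteq P$, there is a complete set of $F-N+1+d_r+|X\setminus P|$ relations over $X$.
\end{itemize}
\end{prop}

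\begin{proof}
Choose a spanning tree of $\Gamma$ rooted at $f$. Impose $ff=f$ and, for each $p\neq f$ with parent $q$,
\[
qpq=q,\qquad ppqp=p.
\]
These $2N-1$ relations give $pqp=(ppqp)qp=ppqp=p$, and then $pp=p(pqp)=p$. Let $u_p$ be the word spelling the tree path from $f$ to $p$, and $v_p$ its reverse. Then $u_pv_p=f$ and $v_pu_p=p$.

For friends $p,q$, put $y_{pq}=u_pv_q$. Any word $p_1\cdots p_l$ of rank $r$ is now equivalent to
\[
v_{p_1}(f\,y_{p_1p_2}\cdots y_{p_{l-1}p_l})u_{p_l}.
\]
The element it represents determines $p_1$, $p_l$ and the value in $\S_r$ of the bracketed word. So it suffices to add relations under which the $y_{pq}$ generate a copy of $\S_r$ with identity $f$. We already have $y_{pq}=f$ if $p=q$ or if $\{p,q\}$ is a tree edge. Divide the other $2h$ words into sets $Y$ and $Z$, each containing one of every pair $y_{pq},y_{qp}$. Paired words have inverse values, so the values of $Y$ generate $\S_r$, by Lemma \ref{lem:gen}.

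(i) Let the given presentation have generators $b_1,\ldots,b_j$. Choose distinct $z_1,\ldots,z_j\in Z$, and products $w_i$ of members of $Y$, such that $z_iw_i$ has the value of $b_i$. Impose the $j+d$ given relations, with $z_iw_i$ in place of $b_i$ and $f$ in place of the empty word. Then $f$ and the $z_iw_i$ generate a copy $G$ of $\S_r$. For each of the other $2h-j$ members of $Y\cup Z$, impose a relation equating it to the appropriate element of $G$. Now $w_i\in G$, so $z_i=(z_iw_i)w_i^{-1}\in G$ as well. We have used $2N-1+2h+d=F-N+1+d$ relations.

(ii) Take a semigroup presentation $\pres{X'}Q$ of $\S_r$ with $|Q|=|X'|+d_r$, and let $X=P\sqcup X'$. Impose $Q$, replace $ff=f$ by a relation equating $f$ to a word over $X'$, and equate each member of $Y\cup Z$ to a word over $X'$. Since $x=fxf$ for $x\in X'$, the above normal form still applies, with the bracketed word now over $X'$. We have used $2N-1+2h+|Q|$ relations.
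\end{proof}

\subsection{Relations of lower rank}

Fix a complete set of relations. In any semigroup generated by $X$ that satisfies them, each $\al$ of rank $r$ determines an element $[\al]$, and $[\al][\be]=[\al\be]$ whenever $\rank(\al\be)=r$. If $r=0$ nothing more is needed, so in this subsection we assume $r\geq1$.

A pair of non-friends in $P$ is \emph{basic} if it has a common cover. Such a pair commutes, and its product has rank $r-1$. A pair $\{a,b\}\subseteq P$ is \emph{split} if there is a decomposition $[n]=K\sqcup A\sqcup B\sqcup D$, with $|A|=|B|\geq1$, such that:
\begin{itemize}
\item the points of $D$ are unmarked singletons of both $a$ and $b$;
\item the points of $B$ are marked singletons of $a$, and those of $A$ are marked singletons of $b$;
\item $K\cup B$ and $K\cup A$ are sets of representatives of the marked classes of $a$ and $b$, respectively.
\end{itemize}
In this case $ab=ba$ is the projection with underlying partition $a\vee b$ whose marked classes are those meeting $K$. If $|K|=r-1$, the pair is basic, with common cover $e_D$.

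\begin{lemma}\label{lem:split}
If $\lam,\mu$ are frames of non-friends, then $\lam^*\mu=\si^*\tau$ for some frames $\si,\tau$ of a split pair.
\end{lemma}

\begin{proof}
Let $\be=\lam^*\mu\in\RP_r$ have rank $k<r$. By Lemma \ref{lem:proj}(iv), we may write $[n]=K\sqcup A\sqcup B\sqcup D$ with $|K|=k$ and $|A|=|B|=r-k$. Choose bijections $\xi:K\cup B\to[r]$ and $\eta:K\cup A\to[r]$ so that the sets $\{\xi(i),\eta(i)'\}$, for $i\in K$, lie one in each transversal of $\be$. Define a split pair by letting $b$ be the pullback of $\be\be^*$ along $\xi$ on $K\cup B\cup\{0\}$, and $a$ the pullback of $\be^*\be$ along $\eta$ on $K\cup A\cup\{0\}$. Numbering the marked classes of $a$ by $\xi$, and those of $b$ by $\eta$, gives the required frames.
\end{proof}

For each unordered pair of non-friends, we will choose an ordered pair $(\lam,\mu)$ of frames of its members. We will also choose a \emph{model}, by which we mean a pair $(\si,\tau)$ of frames of commuting projections with $\si^*\tau=\lam^*\mu$. We then impose the single relation
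\begin{equation}\label{eq:rel}
[\si\lam^*]\,[\mu\tau^*]=[\tau\mu^*]\,[\lam\si^*].
\end{equation}
It holds in $I_r$, where it says that $\si\si^*$ and $\tau\tau^*$ commute.

To make the choices, identify the corner of each rank $r+1$ projection with $\RP_{r+1}$. We form three lists of pairs of frames, each running over all of these corners.
\begin{itemize}
\item For each corner, the first list contains a pair $(\lam,\mu)$ of frames of $e_1,e_2$ with $\lam^*\mu=e_1$.
\item For each triangle $\{t_{ij},t_{ik},t_{jk}\}$ ($i<j<k$) in each corner, choose frames $\lam_1,\lam_2,\lam_3$ of its members such that, for all $u\neq v$, the product $\lam_u^*\lam_v$ is $o_1$ if $i=0$, and is $t_{12}$ if $i>0$. Put the three pairs $(\lam_u,\lam_v)$ with $u<v$ in the second list if $i=0$, and in the third if $i>0$.
\end{itemize}
Such frames are obtained by numbering first the marked classes inside $\{1,2\}$ or $\{i,j,k\}$, and then the others in increasing order. By Lemma \ref{lem:proj}(ii), no pair of projections is listed twice. The models are as follows.
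\begin{itemize}
\item[(a)] Order each list cyclically. The model of an entry is the next entry.
\item[(b)] Every other basic or split pair $\{p,q\}$ has arbitrary frames and is its own model. Here \eqref{eq:rel} reads $[p][q]=[q][p]$.
\item[(c)] Every remaining pair has arbitrary frames, and a split model given by Lemma \ref{lem:split}.
\end{itemize}

Let $T$ be the semigroup defined by the complete set and the relations \eqref{eq:rel}. Our aim is to show that $T\cong I_r$. Put $W=[f]T[f]$, and for frames $\lam,\mu$ put $x(\lam,\mu)=[\lam^*][\mu]\in W$. Relation \eqref{eq:rel} says that
\begin{equation}\label{eq:rel2}
[\si]\,x(\lam,\mu)\,[\tau^*]=[\tau]\,x(\mu,\lam)\,[\si^*],
\end{equation}
and hence
\begin{equation}\label{eq:xxx}
x(\lam,\mu)=x(\si,\tau)\,x(\mu,\lam)\,x(\si,\tau),\qquad
x(\mu,\lam)=x(\tau,\si)\,x(\lam,\mu)\,x(\tau,\si).
\end{equation}

\begin{lemma}\label{lem:corner}
Within each list, the elements $x(\lam,\mu)$ are $\mathscr H$-related in $W$. For each projection $w$ of rank $r+1$, there is a homomorphism $\Phi_w:wI_rw\to T$ sending each rank $r$ element $\al$ to $[\al]$.
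\end{lemma}

\begin{proof}
By \eqref{eq:xxx}, each $x(\lam,\mu)$ in a list is both a left and a right multiple of the next. The list is cyclic, so the first assertion follows.

For the second, we verify the relations of Theorem \ref{thm:East1}. Those of kind (i) hold by completeness. Those of kind (ii) hold by (b) for unlisted pairs. Let $(\si,\tau)$ be listed frames of $a,b$, and let $(\lam,\mu)$ be the preceding entry. Then $x(\lam,\mu)\gH x(\si,\tau)$, and likewise $x(\mu,\lam)\gH x(\tau,\si)$. So the two sides of \eqref{eq:rel2} are $\mathscr H$-related in $T$ to $[\si]x(\si,\tau)[\tau^*]=[a][b]$ and to $[b][a]$, respectively. Thus $[a][b]\gH[b][a]$, which gives $[a][b]=[b][a][b]=[b][a]$.

Finally, let $\lam_1,\lam_2,\lam_3$ be the chosen frames of a triangle $a,b,c$. The first assertion gives $[a][b]\gR[a][c]\gL[b][c]$. These three elements are commuting idempotents, so they are equal.
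\end{proof}

\begin{lemma}\label{lem:hat}
There are a homomorphism $\phi:\RP_r\to W$ and a map $I_r\to T:\ga\mapsto\wh\ga$ such that
\begin{equation}\label{eq:hat}
\wh{\lam\be\mu^*}=[\lam]\,\phi(\be)\,[\mu^*]\qquad\text{for all frames $\lam,\mu$ and all $\be\in\RP_r$.}
\end{equation}
This map extends every $\Phi_w$, and $\wh\al=[\al]$ whenever $\rank(\al)=r$.
\end{lemma}

\begin{proof}
Given $w$ of rank $r+1$, take a frame $\nu$ of a projection below $w$, and define a homomorphism $\phi_w:\RP_r\to W$ by $\phi_w(\be)=[\nu^*]\Phi_w(\nu\be\nu^*)[\nu]$. If $\lam,\mu$ are frames of projections below $w$, then the factorisation $\lam\be\mu^*=(\lam\nu^*)(\nu\be\nu^*)(\nu\mu^*)$ gives
\begin{equation}\label{eq:Phi}
\Phi_w(\lam\be\mu^*)=[\lam]\,\phi_w(\be)\,[\mu^*].
\end{equation}
Taking $\be=\lam^*\mu$ shows that $x(\lam,\mu)=\phi_w(\lam^*\mu)$. Hence, by Lemma \ref{lem:corner}, the idempotents $\phi_w(e_1)$ for the various $w$ are $\mathscr H$-related, and so are equal. The same holds for $\phi_w(o_1)$, and for $\phi_w(t_{12})$ if $r\geq2$. Also $\phi_w(g)=[g]$ for $g\in\S_r$. These elements generate $\RP_r$, so $\phi=\phi_w$ is independent of $w$.

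For $\ga\in I_r$, choose $p,q\in P$ with $\ga=p\ga q$, choose frames $\lam,\mu$ of them, and put $\wh\ga=[\lam]\phi(\lam^*\ga\mu)[\mu^*]$. It remains to show that the choices are immaterial, and by symmetry we need only vary $\lam$. Let $\lam_1$ be a frame of $p_1$, where $p_1\ga=\ga$. By Lemma \ref{lem:proj}(iii), with $\theta=\ga\ga^*$, we may assume that $p,p_1$ have a common cover $w$. Applying \eqref{eq:Phi} to
\[
\lam(\lam^*\ga\mu)\lam^*=\lam_1(\lam_1^*\ga\mu)\lam^*,
\]
and multiplying on the right by $[\lam]$, gives $[\lam]\phi(\lam^*\ga\mu)=[\lam_1]\phi(\lam_1^*\ga\mu)$, as required.
\end{proof}

Call $(\al,\be)\in I_r\times I_r$ \emph{good} if $\wh\al\,\wh\be=\wh{\al\be}$. Pairs of friends in $P$ are good, and so are basic pairs. If $\lam,\mu$ are frames of $p,q\in P$, then $(p,q)$ is good if and only if $x(\lam,\mu)=\phi(\lam^*\mu)$. Together with \eqref{eq:hat}, this shows that
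\begin{equation}\label{eq:good}
\text{if $(p,q)\in P\times P$ is good, $\al=\al p$ and $\be=q\be$, then $(\al,\be)$ is good.}
\end{equation}

\begin{prop}\label{prop:upper}
The natural map $T\to I_r$ is an isomorphism.
\end{prop}

\begin{proof}
It suffices to show that every $(p,q)\in P\times P$ is good. Indeed, by \eqref{eq:good}, the map $\ga\mapsto\wh\ga$ is then a homomorphism whose image contains the generators of $T$, so that $|T|\leq|I_r|$. We use downward induction on $k=\rank(pq)$, which we call the rank of the pair. Let $k<r$, and assume that all pairs of greater rank are good.

\medskip\noindent\textbf{Step 1.} \emph{Split pairs of rank $k$ are good, in both orders.}

If $k=r-1$ they are basic, so assume $k\leq r-2$. They then commute in $T$, by (b). We use the following observation. Suppose $a,b,a',b'\in P$ satisfy $[a][b]=[b][a]$ and $a'ab'=ab'$, that $b'$ is a friend of $b$, and that $(a,b')$ and $(b,a')$ are good. Then \eqref{eq:good} gives
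\[
[a][b]=[a][b][b'][b]=[b][a][b'][b]=[b]\,\wh{ab'b}=\wh{bab'b}=\wh{ab},
\]
so $(a,b)$ and $(b,a)$ are good.

Let $\{a,b\}$ be split with decomposition $K,A,B,D$, and put $a_0=e_{A\cup D}$ and $b_0=e_{B\cup D}$. These are friends of $a$ and $b$ respectively, and $\{a_0,b_0\}$ and $\{a,b_0\}$ are split of rank $k$. Choose $i\in A$ and distinct $j,l\in B$. The observation applies to $(a_0,b_0)$ with
\[
b'=t_{ij}\,e_{(B\setminus\{j\})\cup D},\qquad a'=e_{(A\setminus\{i\})\cup\{l\}\cup D},
\]
since $a_0b'$ and $b_0a'$ have rank $k+1$. It then applies to $(b_0,a)$ with $a'=b'=a_0$, and finally to $(a,b)$ with $a'=b'=b_0$.

\medskip\noindent\textbf{Step 2.} \emph{Every pair $(p,q)$ of rank $k$ satisfies $[p][q]\in T\,\wh{pq}$.}

This is clear for good pairs, so suppose the pair falls under (c). Its model is good by Step 1. With $\lam,\mu$ the chosen frames of $p,q$, one of the equations \eqref{eq:xxx} gives $x(\lam,\mu)\in W\phi(\lam^*\mu)$. Hence
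\[
[p][q]=[\lam]\,x(\lam,\mu)\,[\mu^*]\in T\phi(\lam^*\mu)[\mu^*]=T[\lam^*]\,\wh{pq}.
\]

For the rest of the proof fix $p\in P$, and call a projection $\theta$ \emph{admissible} if $\rank(p\theta)=\rank(\theta)=k$.

\medskip\noindent\textbf{Step 3.} \emph{If $\theta$ is admissible and $\theta\leq q\in P$, then $(p,\theta)$ is good if and only if $(p,q)$ is good.}

One implication is \eqref{eq:good}. For the other, suppose $(p,\theta)$ is good. By induction we may assume that $\rank(pq)=k$. Then $pq\gR pq\theta=p\theta$, so there is $\ga=\theta\ga$ with $p\ga=pq$. Note that $q\ga=\ga$ and $pq\ga=pq$. By \eqref{eq:good} for $(q,q)$, the pair $(\al,\ga)$ is good for $\al=pq,\ q,\ \theta,\ p\theta$. Using Step 2 for the first equality, we obtain
\[
[p][q]=[p][q]\,\wh\ga=[p]\,\wh\ga=[p]\,\wh\theta\,\wh\ga=\wh{p\theta}\,\wh\ga=\wh{pq}.
\]

\medskip\noindent\textbf{Step 4.} \emph{The pair $(p,\theta)$ is good for every admissible $\theta$.}

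By Step 3 and Lemma \ref{lem:proj}(i), we may replace $\theta$ by any admissible projection with which it has a common cover. The marked classes of $\theta$ lie in distinct classes $C_1,\ldots,C_k$ of $p\vee\theta$. Each $C_i$ avoids $0$ and contains a marked class $A_i$ of $p$.

Take the unmarked classes $U$ of $\theta$ one at a time. If $U\subseteq C_i$, merge it with the marked class in $C_i$; if $U$ lies in no $C_i$, merge it with the rook class. Each step preserves admissibility, and marking $U$ provides a common cover. The marked classes are now $C_1,\ldots,C_k$. Next, for each $i$ with $C_i\neq A_i$, move $C_i\setminus A_i$ into the rook class. This also preserves admissibility, and splitting $C_i$ into $A_i$ and $C_i\setminus A_i$ provides a common cover.

The resulting $\theta$ lies below the projection that has the marked classes of $p$ and has all other points in its rook class. That projection is a friend of $p$, so $(p,\theta)$ is good by \eqref{eq:good}.

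\medskip
Finally, if $(p,q)$ has rank $k$, then $qpq\leq q$ is admissible. So $(p,q)$ is good, by Steps 3 and 4.
\end{proof}

\subsection{Minimality}

The complex in the next proof is a form of the Graham--Houghton graph (see \cite{EG}), used to extract a group presentation in the spirit of \cite{Ruskuc}.

\begin{prop}\label{prop:lower}
Every presentation $\pres XR$ of $I_r$ has $|X|\geq N$ and $|R|-|X|\geq M-N+d_r$.
\end{prop}

\begin{proof}
The first letter of a word for $p\in P$ has left projection $p$, so $|X|\geq N$. Write $X=X_1\sqcup X_0$, where $X_1$ consists of the letters of rank $r$. If some relation equates a letter $y\in X_0$ to a word not involving $y$, we eliminate $y$; this does not increase $|R|-|X|$. So assume there is no such relation. We exhibit three disjoint sets of relations.

Each $y\in X_0$ is equivalent to a word over $X_1$, by Lemma \ref{lem:gen}. So $y$ is one side of a nontrivial relation, whose other side must be a longer word involving $y$. This gives $|X_0|$ relations, with a letter of $X_0$ on both sides.

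By Lemma \ref{lem:drop}, each of the $N^2-F$ ordered pairs of non-friends is the only drop of a side written over $X_1$. This gives at least $(N^2-F)/2$ further relations of rank less than $r$.

To count the relations of rank $r$, form a digraph with vertices $p^-,p^+$ for $p\in P$. It has an edge $(\bar x\bar x^*)^-\to(\bar x^*\bar x)^+$ for each $x\in X_1$, and an edge $p^+\to q^-$ for each ordered pair of friends. Words of rank $r$ correspond to directed paths from a vertex $p^-$ to a vertex $q^+$, so the digraph is strongly connected. For each relation of rank $r$, attach a $2$-cell between the paths of its two sides. Let $\Pi$ be the fundamental group of this complex at $f^-$.

Choose a frame $\lam_p$ of each $p$, with $\lam_f=f$. Label the edge $p^-\to q^+$ of $x$ by $\lam_p^*\bar x\lam_q$, and the edge $p^+\to q^-$ by $\lam_p^*\lam_q$. The path of a word $u$ from $p^-$ to $q^+$ then has label $\lam_p^*\bar u\lam_q$, so the labels define an epimorphism $\Pi\to\S_r$.

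A nonempty directed loop at $f^-$ consists of the path of a word $u$ and one more edge, and has label $\bar uf$. Suppose this label is the identity $f$, and let $v$ be a word for $f$. Then $uv$ and $v$ are equivalent via relations of rank $r$, so the loop is null-homotopic. It follows that all directed loops have finite order, so their classes form a subgroup. By strong connectedness they generate $\Pi$. Thus every element of $\Pi$ is the class of a directed loop, and $\Pi\cong\S_r$.

The digraph has cycle rank $|X_1|+F-2N+1$, so there are at least $|X_1|+F-2N+1+d_r$ relations of rank $r$. Adding the three counts completes the proof.
\end{proof}

We can now give the main result of this section. Recall that $M$ is defined in \eqref{eq:M}, and $h$ in Lemma \ref{lem:gen}.

\begin{thm}\label{thm:ideals}
Let $0\leq r<n$.
\begin{itemize}
\item[(i)] The minimum of $|R|-|X|$ over all presentations $\pres XR$ of $I_r$ is $M-N+d_r$.
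\item[(ii)] Every presentation of $I_r$ has at least $N$ generators and at least $M+d_r$ relations. If $\S_r$ has a group presentation with $j<h$ generators and $j+d$ relators, then $I_r$ has a presentation on $P$ with $M+d$ relations.
\item[(iii)] The least number of defining relations of $I_r$ is $M$ for $r\leq3$, is $M+1$ for $r=4$, and lies between $M+1$ and $M+4$ for $r\geq5$. The upper bounds are achieved on the generating set $P$.
\end{itemize}
\end{thm}

\begin{proof}
Since $(F-N+1)+(N^2-F)/2=M$, parts (i) and (ii) follow from Lemma \ref{lem:CMR} and Propositions \ref{prop:top}, \ref{prop:upper} and \ref{prop:lower}.

For (iii), we have $d_r\geq0$ for all $r$, and $d_r\geq1$ for $r\geq4$ because $\S_r$ then has nontrivial Schur multiplier. For the upper bounds, recall that $h\geq\binom r2$. For $r\leq2$, use Proposition \ref{prop:top}(i) with the empty presentation or with $\pres a{a^2=1}$. For $r=3,4$, use (ii) with
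\[
\S_3=\pres{a,b}{a^2=1,\ aba=b^2},\qquad \S_4=\pres{a,b}{a^2=b^3=(ab)^4=1}.
\]
For $r\geq5$, use (ii) and the theorem of Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL} that $\S_r$ has a presentation with $3$ generators and $7$ relators.
\end{proof}

\begin{rem}
For the singular ideal, $N=(n^2+3n)/2$ and $F=N+2n^2$. So $M=\binom N2+n^2+1$, which is the polynomial given in the introduction.
\end{rem}

\begin{rem}
All of our relations have rank at least $\max(0,2r-n)$. Lemma \ref{lem:drop}, applied to suitable $e_A$ and $e_B$ when $r\geq1$, shows that a relation of this rank is unavoidable. So the relational depth of $I_r$, in the sense of \cite{RY}, is $\min(r,n-r)+1$.
\end{rem}

\section{The rook partition monoid $\RP_n$}\label{sec:monoid}

Let $n\geq4$, and keep the notation of Theorem \ref{thm:East2}. Put
\[
a=(3,4),\qquad b=(2,3,\ldots,n),\qquad c=s\kappa,\qquad\text{where}\quad
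\kappa=\begin{cases}(3,\ldots,n)&\text{if $n$ is odd,}\\(4,\ldots,n)&\text{if $n$ is even.}\end{cases}
\]
Then $a,b$ generate the symmetric group on $\{2,\ldots,n\}$, and $a,\kappa$ generate that on $\{3,\ldots,n\}$. Since $\kappa$ has odd order, $s$ and $\kappa$ are powers of $c$. Writing $\ve$ for the word $e^3$, consider the relations
\begin{gather}
e^a=e^2,\qquad \ve^b=\ve o\ve,\tag{R1, R2}\\
o^a=o\ve o^2\ve o,\qquad o^b=o\ve t\ve o,\tag{R3, R4}\\
t^a=t\ve t^2\ve t,\qquad t^c=tset,\tag{R5, R6}\\
e\leftrightarrow e^s,\qquad o\leftrightarrow t,\qquad oso=ot,\tag{R7--R9}\\
e\leftrightarrow o^s,\quad t\leftrightarrow e^{s_1s_2},\quad t\leftrightarrow o^{s_1s_2},\quad t\leftrightarrow t^{s_2},\quad t\leftrightarrow t^{s_2s_1s_3s_2}.\tag{R10--R14}
\end{gather}
The idea of absorbing other relations into conjugation relations, as in (R1--R6), also appears in \cite{AMW}.

\begin{prop}\label{prop:14}
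Adding the generators $e,o,t$ and the relations \textup{(R1--R14)} to any monoid presentation of $\S_n$ gives a presentation of $\RP_n$.
\end{prop}

\begin{proof}
The relations are immediate from (E1--E4), so we must prove the converse. Order idempotents by $x\leq y$ if $x=xy=yx$. If $x$ is an idempotent and $x^g\leq x$ for some $g\in\S_n$, then $x^g=x$, because the chain $x\geq x^g\geq x^{g^2}\geq\cdots$ returns to $x$.

Applying (R1) twice gives $e=e^4$. So $\ve$ is idempotent, $\ve e=e\ve=e$ and $\ve^a=\ve$. By (R2) we have $\ve^b\leq\ve$, whence $\ve^b=\ve=\ve o\ve$.

Next, suppose that $\ve z\ve=\ve=\ve^g$ and $z^g=z\ve w\ve z$. Multiplying the last equation by $\ve$ on both sides gives $\ve w\ve=\ve$, so $z^g=z\ve z$. It follows that $z^g\ve z^g=z^g$. Conjugating back gives $z=z\ve z=z^g$. If $w=z^2$, then also $z^2=z(\ve z^2\ve)z=z$. Applying this to (R3), (R4) and (R5) in turn, we obtain
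\[
o=o\ve o=o^2=o^a=o^b,\qquad \ve t\ve=\ve,\qquad t=t\ve t=t^2=t^a.
\]

By (R6) we have $t^c\leq t$, so $t^c=t=tset$. Thus $t$ commutes with $s$ and $\kappa$, and $tet=st$. Since $ete=e(\ve t\ve)e=e^2$,
\[
st=(st)^3=(tet)^3=t\ve t=t.
\]
Hence $tet=t$, and $e=(\ve t\ve)e(\ve t\ve)=\ve(tet)\ve=\ve$. This proves (E1) and (E2).

For (E3), put $e'=ses$. By (E1) we have $ete'=es$ and $e'te'=e'$. So (R7) gives
\[
ese=ee's=e'es=e'ete'=ee'te'=ee'=e'e.
\]
By (R8) and (R9), $osos=ots=ot$ and $soso=sto=to=ot$. Finally, (E4) is (R10--R14).
\end{proof}

We turn to the lower bound, where, as in \cite{AMW}, we track the beginnings of words. Fix an arbitrary presentation of $\RP_n$. The \emph{type} of a relation is the $\S_n$-conjugacy class of its left projection.

Let $\theta$ be a projection of rank $n-1$ or $n-2$, with centraliser $G_\theta$ in $\S_n$. A word with left projection $\theta$ begins $gy$, where $g$ is a word for a unit and $y$ is a non-unit letter. If $\rank(y)=\rank(\theta)$, the \emph{label} of the word is the pair $(\bar g,y)$, which we call a \emph{head}. Otherwise its label is the left projection of $gy$, which covers $\theta$. Let $V_\theta$ be the set of labels that occur. If $\rank(\theta)=n-2$, it contains every cover $p$ of $\theta$, since $\theta=p\theta$. Left multiplication induces an action of $G_\theta$ on $V_\theta$, which is free on the heads.

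For each defining relation $u=v$ of the type of $\theta$, and each unit $g$ such that $gu$ has left projection $\theta$, join the labels of $gu$ and $gv$ by an edge. Each such relation contributes a single $G_\theta$-orbit of edges.

\begin{lemma}\label{lem:conn}
The graph on $V_\theta$ is connected.
\end{lemma}

\begin{proof}
Every label occurs on a word representing $\theta$, since to a word $w$ we may append a word for $\bar w^*$. Consider a step $xuz\to xvz$ between words representing $\theta$. If $x$ contains a non-unit letter, or $u$ represents a unit, the label is unchanged. Otherwise $x$ represents a unit and $u$ does not. If $\rank(u)>\rank(\theta)$, both labels are the left projection of $xu$. If $\rank(u)=\rank(\theta)$, then $xu$ has left projection $\theta$, and the labels are joined by an edge.
\end{proof}

\begin{lemma}\label{lem:six}
There are at least six defining relations of rank $n-1$.
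\end{lemma}

\begin{proof}
Let $\theta$ be $e_1$, $o_1$ or $t_{12}$. Then $G_\theta$ is $\S_{n-1}$ or $\S_2\times\S_{n-2}$. It is not cyclic, and it acts freely on $V_\theta$, so the graph has an edge. Suppose there is only one orbit of edges. If an edge joins $v$ to $gv$ with $g\in G_\theta$, the component of $v$ is $\langle g\rangle v$. Otherwise every component has at most two vertices. Both cases contradict Lemma \ref{lem:conn}, so each of the three types needs two relations.
\end{proof}

\begin{lemma}\label{lem:eight}
There are at least eight defining relations of rank $n-2$.
\end{lemma}

\begin{proof}
The seven projections
\[
e_1o_2,\quad o_1t_{23},\quad o_1o_2,\quad e_1e_2,\quad e_1t_{23},\quad t_{12}t_{23},\quad t_{12}t_{34}
\]
are pairwise non-conjugate, and each has at least two covers. By Lemma \ref{lem:conn}, there is a relation of each of these types. Suppose there are no others of rank $n-2$.

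For these $\theta$, the set $V_\theta$ contains no heads. Otherwise the single orbit of edges would have to join heads to covers. Each head would then lie on at most one edge, and no path could join two covers. Hence the two sides of each of the seven relations, after multiplication by a suitable unit, are labelled by distinct covers.

Call such a side \emph{absorbing} if its left projection has more rook dots than its label. Only the first three types have rook dots. The sides of the first relation have labels $e_1,o_2$, and those of the second have labels $o_1,t_{23}$. So each of these two relations has just one absorbing side, and there are at most four absorbing sides in all.

On the other hand, consider the five non-conjugate pairs
\[
(p,q)=(e_2,o_1),\quad(o_2,o_1),\quad(t_{23},o_1),\quad(t_{12},o_1),\quad(o_1,t_{12}).
\]
By Lemma \ref{lem:drop}, each is the only drop of some side $u$, necessarily of rank $n-2$. Cut $u=u_1u_2$ at the drop. Then $u_1$ has rank $n-1$, and its left projection is the label of $u$. In each of the five cases, a marked class of $p$ lies in the class of $0$ in $p\vee q$. So the upper points of some transversal of $\bar u_1$ become rook dots of $\bar u$. This gives five absorbing sides, a contradiction.
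\end{proof}

Combining Proposition \ref{prop:14} with Lemmas \ref{lem:six} and \ref{lem:eight}, we obtain the main result of this section.

\begin{thm}\label{thm:monoid}
Let $n\geq4$. Every monoid presentation of $\RP_n$ has at least $14$ relations between non-units. This bound is attained by adding $e,o,t$ and \textup{(R1--R14)} to any monoid presentation of $\S_n$. \qed
\end{thm}

\begin{rem}
Starting from a two-generator presentation of $\S_n$ gives five generators, which is the minimum by \cite[Theorem 4.14]{East}. So the two minima are attained together.
\end{rem}

\begin{rem}
When the parameter $\delta$ is invertible, \cite[Theorem 44]{E1} turns our presentations into presentations of the rook partition algebra and of its ideals spanned by the $I_r$, by inserting powers of $\delta$ as in \cite[Section 5]{East}. Our lower bounds concern only the monoid and its ideals.
\end{rem}

\end{document}
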